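# Noether's theorem for Hopf–Galois structures: counterexamples and a complete criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, for every tamely ramified extension of $p$-adic fields or number fields and every Hopf–Galois structure on it, whether the ring of integers is locally free, and whether it is projective, over its associated order. The criterion compares the eigenvalues of two elements of a finite group on its modular representations. It shows that Noether's theorem fails for Hopf–Galois structures, already for $\mathbb Q_7(\mu_{28})/\mathbb Q_7$. For a totally and tamely ramified extension of odd degree, freeness holds if and only if the Hopf algebra is commutative.

## 1. Introduction

Let $L/K$ be a degree $n$ extension of $p$-adic fields or of number fields. Let $E$ be its Galois closure, $G=\mathrm{Gal}(E/K)$ and $X=\mathrm{Hom}_K(L,E)$. By Greither and Pareigis [GP], the Hopf–Galois structures on $L/K$ correspond to the regular subgroups $N\le \mathrm{Sym}(X)$ normalized by $G$. The Hopf algebra $H=E[N]^G$ acts on $L=E[X]^G$ through the action of $N$ on $X$, and the isomorphism class of $N$ is called its *type*. There are two natural orders in $H$:
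$$\Lambda=\mathcal O_E[N]^G\ \subseteq\ \mathfrak A_H=\{h\in H: h\mathcal O_L\subseteq \mathcal O_L\}.$$
The basic problem of Hopf–Galois module theory is to decide when $\mathcal O_L$ is free, or locally free, over the associated order $\mathfrak A_H$.

### Previous results

For $p$-adic extensions of odd prime degree $p$, Gil-Muñoz solved this problem in [G1] and treated ideals in [G2]. There $H$ is unique and commutative.

For general $H$ the problem has been open even for tame extensions. If $H=K[G]$, Noether's theorem says that tameness gives local freeness. Truman began the search for a Hopf–Galois version in [T1]. He proved local freeness for tame extensions in the following general cases:

- the extension is unramified, or it is Galois and inertia acts trivially on $N$ [T1, T2];
- $H$ is the canonical nonclassical structure, or more generally commutes with a structure in which freeness holds [T3];
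- $H$ is commutative, and $L/K$ is either a $p$-adic extension that is almost classically Galois or of degree prime to $p$, or an abelian extension of number fields [T1, T4].

He also found a tame example with $\mathfrak A_H\ne\Lambda$ [T4], in which $\mathcal O_L$ is still free over $\mathfrak A_H$. To my knowledge, neither a general criterion nor a tame example of non-freeness over $\mathfrak A_H$ was known.

### New results

**Theorem A.**

1. The tame extension $\mathbb Q_7(\mu_{28})/\mathbb Q_7$, of degree 12, has a Hopf–Galois structure of type $A_4$ in which $\mathcal O_L$ is not free over $\mathfrak A_H$. There is no tame $p$-adic example of smaller degree.
2. The splitting field of $x^3-x^2+2x+1$ is a tame sextic extension of $\mathbb Q$. It has a *commutative* Hopf–Galois structure in which $\mathcal O_L$ is not locally free over $\mathfrak A_H$. There is no tame example of smaller degree over any number field.
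3. There is a tame Galois extension of $\mathbb Q_5$ with a Hopf–Galois structure in which $\mathcal O_L$ is not even projective over $\mathfrak A_H$.

These follow from a general criterion. Fix a prime $\mathfrak p$ of $K$, of residue characteristic $p$, that is tame in $L$. "At $\mathfrak p$" will mean after completion at $\mathfrak p$. Choose a prime of $E$ above $\mathfrak p$, with inertia group $I=\langle\tau\rangle$ of order $e$ and uniformizer $\varpi$. The residue class $\zeta$ of $\tau(\varpi)/\varpi$ is a primitive $e$-th root of unity.

The group
$$\Gamma=N\rtimes I$$
acts on $X$. Choose $x_0\in X$, and let $\theta$ be the unique element of $N\tau$ fixing $x_0$. It has order $e$. Let $k$ be a finite extension of the residue field of $E$ that splits $\Gamma$ and all its subgroups. For a $k\Gamma$-module $V$ and $i\in\mathbb Z$ put
$$a_i(V)=\dim\ker(\tau-\zeta^i),\qquad b_i(V)=\dim\ker(\theta-\zeta^i).$$

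Let $S$ be a simple $k\Gamma$-module and $P_S$ its projective cover.

- The **word** of $S$ is the periodic sequence of brackets obtained by writing, at each position $i\in\mathbb Z$, first $a_i(S)$ opening brackets and then $b_i(S)$ closing brackets.
- The **height** of $S$ is the periodic function $h_S:\mathbb Z\to\mathbb Z$ with $h_S(t)-h_S(t-1)=a_t(S)-b_t(S)$ and $\min h_S=0$.
- A **valley** of $S$ is a pair of integers $j<i$ such that $\zeta^j$ is an eigenvalue of $\theta$ on the submodule of $P_S$ generated by $\ker(\tau-\zeta^i)$.

**Theorem B (main theorem).** Let $S$ run over the simple $k\Gamma$-modules.

**(a)** $\mathcal O_L$ is free over $\mathfrak A_H$ at $\mathfrak p$ if and only if, for every $S$ and every valley $(j,i)$ of $S$, there is $t$ with $j\le t<i$ and $h_S(t)=0$.

**(b)** $\mathcal O_L$ is free over $\Lambda$ at $\mathfrak p$ if and only if $h_S(i-1)=0$ whenever $a_i(P_S)>0$.

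**(c)** $\mathcal O_L$ is projective over $\mathfrak A_H$ at $\mathfrak p$ if and only if, whenever $b_\beta(S)>0$, there is $\alpha\le\beta$ with $a_\alpha(S)>0$ such that no valley $(j,i)$ of $S$ satisfies $\alpha\le j<i\le\beta$.

The proof also computes $\mathfrak A_H$, constructs a generator when one exists, and applies to fractional ideals. For $p$-adic fields, freeness over $\Lambda$ forces tameness (§4). So (b) settles that question for all $p$-adic extensions, tame or wild.

Call a word **balanced** if every maximal run of opening brackets is followed by a maximal run of closing brackets of the same length. For example, the word with period `(())()` is balanced, and the word with period `(()())` is not.

**Corollary C.** Suppose $p\nmid n$. Then $\mathcal O_L$ is projective over $\mathfrak A_H$ at $\mathfrak p$. It is free at $\mathfrak p$ if and only if every irreducible complex representation of $\Gamma$ has a balanced word, where $\zeta=\exp(2\pi\sqrt{-1}/e)$.

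Truman [T5] studied hereditary orders in this situation, and I claim no novelty for the projectivity assertion.

**Theorem D.** Let $H$ be commutative, and write $N=N_p\times N_{p'}$ with $N_p$ the Sylow $p$-subgroup. The following are equivalent:

1. $\mathcal O_L$ is free over $\mathfrak A_H$ at $\mathfrak p$;
2. $\mathcal O_L$ is free over $\Lambda$ at $\mathfrak p$;
3. every element of $I$ either fixes a point of $X$ or centralizes $N_p$.

For Galois $L/K$, (3) says that $\mathfrak p$ is unramified in the subfield $L_0$ of degree $|N_p|$ fixed by $N_{p'}$. For tame extensions of $p$-adic fields, (3) always holds.

**Theorem E.**

1. Let $L/K$ be a totally and tamely ramified $p$-adic extension of odd degree. Then $\mathcal O_L$ is free over $\mathfrak A_H$ if and only if $H$ is commutative.
2. For a set of primes $\ell$ of density one, $\mathbb Q(\mu_\ell)/\mathbb Q$ has a Hopf–Galois structure in which $\mathbb Z[\mu_\ell]$ is not locally free over its associated order.

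## 2. The ring of integers inside a skew group ring

### Unramified base change

Let $F/K_{\mathfrak p}$ be the unramified extension with residue field $k$. Put $\mathcal O=\mathcal O_F$, and let $\tilde E$ be the compositum of $F$ with the completion of $E$. Then $\mathrm{Gal}(\tilde E/F)=I$. We may choose the uniformizer $\varpi$ of $\tilde E$ so that $\pi=\varpi^e$ lies in $F$. Then $\tau\varpi=\zeta\varpi$, where $\zeta$ also denotes its Teichmüller lift.

For a finite $G$-set $Z$, the lattice $\mathcal O_E[Z]^G$ is the ring of integers of the étale algebra $\mathrm{Map}(Z,E)^G$. Rings of integers commute with completion and with unramified base change. Taking $Z=X$ and $Z=N$ gives
$$\mathcal O\otimes\mathcal O_L=\mathcal O_{\tilde E}[X]^I,\qquad \mathcal O\otimes\Lambda=\mathcal O_{\tilde E}[N]^I .$$

Associated orders commute with flat base change. Extending scalars from $\mathcal O_{K_\mathfrak p}$ to $\mathcal O$ and restricting back replaces a module by a direct sum of copies of itself. Hence projectivity descends, and by Krull–Schmidt so does freeness. In §§2–3 we therefore work over $\mathcal O$, and write $M,\Lambda,\mathfrak A$ for the base changes of $\mathcal O_L,\Lambda,\mathfrak A_H$.

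### Two families of idempotents

Let $\Gamma$ act on $\tilde E$ through $\Gamma/N=I$. Form the skew group ring $\Omega=\mathcal O_{\tilde E}*\Gamma$, and put $Q=\Omega[1/\pi]$. Let $R=\mathcal O\Gamma$ and $\bar R=k\Gamma$. A bar denotes reduction modulo $\pi$. The decomposition
$$\Omega=\bigoplus_{d=0}^{e-1}\varpi^dR$$
is a $\mathbb Z/e$-grading, and it extends to $Q$.

Conjugation by $\varpi$ restricts to an automorphism $\sigma$ of $R$, with $\sigma(\gamma)=\zeta^{-t}\gamma$ for $\gamma\in N\tau^t$. Put
$$\epsilon_i=\frac1e\sum_{t=0}^{e-1}\zeta^{-it}\tau^t,\qquad \eta_i=\frac1e\sum_{t=0}^{e-1}\zeta^{-it}\theta^t .$$
As $i$ runs over $\mathbb Z/e$, each family consists of orthogonal idempotents with sum $1$. Moreover
$$\sigma(\epsilon_i)=\epsilon_{i+1},\qquad \sigma(\eta_i)=\eta_{i+1}.\tag{1}$$

**Lemma 1.** There are compatible identifications $F\otimes H=\epsilon_0Q\epsilon_0$, $\Lambda=\epsilon_0\Omega\epsilon_0$ and $M=\epsilon_0\Omega\eta_0$. The action is left multiplication.

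*Proof.* The map $z\mapsto z\epsilon_0$ is a bijection $\mathcal O_{\tilde E}[N]\to\Omega\epsilon_0$. It turns the Galois action of $\tau$ into left multiplication by $\tau$. On invariants it gives a ring isomorphism $\Lambda\to\epsilon_0\Omega\epsilon_0$.

The stabilizer of $x_0$ in $\Gamma$ is $\langle\theta\rangle$. So $z\mapsto zx_0$ is an isomorphism of $\Omega$-modules $\Omega\eta_0\to\mathcal O_{\tilde E}[X]$. Now take $\tau$-invariants. ∎

Fix $\mathfrak B\in\{\mathfrak A,\Lambda\}$ and put
$$Y=\{y\in\eta_0Q\epsilon_0: My\subseteq\mathfrak B\}.$$
By (1) we have $Q\epsilon_0Q=Q$, so $V\mapsto\epsilon_0V$ is a Morita equivalence. Homomorphisms between the $\epsilon_0Q\epsilon_0$-modules $\epsilon_0Q\eta_0$ and $\epsilon_0Q\epsilon_0$, and endomorphisms of them, are therefore right multiplications by unique elements of the corresponding corners of $Q$. In particular $Y=\mathrm{Hom}_{\mathfrak B}(M,\mathfrak B)$. This gives the following two tests, the second by the dual basis lemma.

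- **(F)** $M$ is free over $\mathfrak B$ if and only if $xy=\epsilon_0$ and $yx=\eta_0$ for some $x\in M$ and $y\in Y$.
- **(P)** $M$ is projective over $\mathfrak B$ if and only if $\eta_0$ is a sum of products $yx$ with $y\in Y$ and $x\in M$.

### Clear intervals

A primitive idempotent $f$ of $R$ has *type* $S$ if $\bar R\bar f\cong P_S$. Idempotents of the same type are conjugate. Write $J_S=\bar R\bar f\bar R$.

**Lemma 2.** Let $J$ be a two-sided ideal of $\bar R$.

1. If $JS\ne0$, then $J\supseteq J_S$.
2. If $J\epsilon_0\neq0$, then $\epsilon_0J\ne0$.
3. A pair $j<i$ is a valley of $S$ if and only if $\epsilon_iJ_S\eta_j\ne0$. Also, $a_i(P_S)>0$ if and only if $\epsilon_iJ_S\neq0$.

*Proof.* (1) $JP_S$ maps onto $S$, so $JP_S=P_S$. Hence $\bar f\in J$.

(2) Let $\mathrm{tr}:\bar R\to k$ be the coefficient of the identity. The form $\mathrm{tr}(uv)$ is symmetric and nondegenerate. If $J\epsilon_0\neq0$, then $\mathrm{tr}(\epsilon_0J)=\mathrm{tr}(\bar RJ\epsilon_0)\ne0$.

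(3) By definition, $(j,i)$ is a valley when $\eta_j\bar R\epsilon_i\bar R\bar f\ne0$. The first assertion follows from
$$\mathrm{tr}(\eta_j\bar R\epsilon_i\bar R\bar f\bar R)=\mathrm{tr}(\epsilon_iJ_S\eta_j\bar R).$$
The second is immediate. ∎

Call an interval $[\alpha,\beta]$ of integers **clear** for $J$ if

- $\epsilon_iJ\eta_j=0$ for all $\alpha\le j<i\le\beta$, in the case $\mathfrak B=\mathfrak A$;
- $\epsilon_iJ=0$ for all $\alpha<i\le\beta$, in the case $\mathfrak B=\Lambda$.

"Clear for $S$" means clear for $J_S$. By (1), $[\alpha,\beta]$ is clear for $J$ if and only if $[\alpha+d,\beta+d]$ is clear for $\sigma^d(J)$. Since $\epsilon_e=\epsilon_0$ and $\sum_{j=0}^{e-1}\eta_j=1$, we have in both cases:
$$\text{if }\epsilon_0J\neq0\text{ and }[0,d]\text{ is clear for }J,\text{ then }d<e.\tag{2}$$

The next proposition says that $Y$ and $\mathfrak A$ have poles of order less than $e$. This is why the whole problem can be read modulo $\pi$.

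**Proposition 3.** We have
$$Y=\bigoplus_{d=0}^{e-1}\varpi^{-d}\{c\in\eta_dR\epsilon_0:\ [0,d]\text{ is clear for }\bar R\bar c\bar R\},$$
$$\mathfrak A=\bigoplus_{d=0}^{e-1}\varpi^{-d}\{c\in\epsilon_dR\epsilon_0:\ \bar c\bar R\eta_j=0\text{ for }0\le j<d\}.$$

*Proof.* The lattices $M$ and $\Lambda$ are graded, hence so are $\mathfrak A$ and $Y$. A nonzero homogeneous element of $\eta_0Q\epsilon_0$ has the form $y=\varpi^{-d}c$, with $d\in\mathbb Z$, $c\in\eta_dR\epsilon_0$ and $\bar c\ne0$. If $d\le0$, then $y$ lies in both sides of the first formula.

Let $d>0$. For $\mathfrak B=\Lambda$, the condition $y\in Y$ means $My\subseteq\Omega$. For $\mathfrak B=\mathfrak A$, it means $MyM\subseteq\Omega$. By (1),
$$My=\sum_{i\le d}\varpi^{-i}\epsilon_iRc,\qquad MyM=\sum_{i\le d,\ j\ge0}\varpi^{-i}\epsilon_iRcR\,\eta_j\varpi^{j}.$$
For $r\in R$ and $m>0$, the relation $\varpi^{-m}r\in\Omega$ implies $\bar r=0$, and the converse holds if $m\le e$. Thus $y\in Y$ implies that $[0,d]$ is clear for $\bar R\bar c\bar R$, and the converse holds if $d\le e$. By Lemma 2(2) and (2), clearness forces $d<e$. This proves the first formula.

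The second follows in the same way from $\varpi^{-d}cM=\sum_{j\ge0}\varpi^{-d}cR\eta_j\varpi^j$ for $c\in\epsilon_dR\epsilon_0$. If $d\ge e$, the conditions $\bar c\bar R\eta_j=0$ for $0\le j<d$ force $\bar c=0$. ∎

Combining this with Lemma 2(1), we obtain the following.

**(∗)** *If $\varpi^{-d}c\in Y$ with $c\in R$ and $0\le d<e$, and if $\sigma^\alpha(c)S\ne0$, then $a_\alpha(S)>0$ and $[\alpha,\alpha+d]$ is clear for $S$.*

## 3. Proof of Theorem B

Let $S(d)$ denote $S$ with $r\in R$ acting as $\sigma^d(r)$. Then $a_i(S(d))=a_{i+d}(S)$, $b_i(S(d))=b_{i+d}(S)$ and $\sigma^d(J_{S(d)})=J_S$.

Fix decompositions of $\epsilon_0$ and $\eta_0$ into orthogonal primitive idempotents of $R$. Since $k$ is a splitting field, $\epsilon_0$ has exactly $a_\alpha(S)$ summands of type $S(\alpha)$, and $\eta_0$ has exactly $b_\beta(S)$ summands of type $S(\beta)$.

**Lemma 4.** Let $\alpha\le\beta$, and suppose $[\alpha,\beta]$ is clear for $S$. Let $f$ be a summand of $\epsilon_0$ of type $S(\alpha)$, and $g$ a summand of $\eta_0$ of type $S(\beta)$. Then there are $x\in fMg$ and $y\in gYf$ with $xy=f$ and $yx=g$.

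*Proof.* Put $d=\beta-\alpha$. Both $f$ and $\sigma^d(g)$ have type $S(\alpha)$. So there are $c\in fR\sigma^d(g)$ and $c'\in\sigma^d(g)Rf$ with $cc'=f$ and $c'c=\sigma^d(g)$.

Take $x=c\varpi^d$ and $y=\varpi^{-d}c'$. Then $xy=f$ and $yx=g$. The element $\bar c'$ generates the ideal $J_{S(\alpha)}$, for which $[0,d]$ is clear. By (2) we have $d<e$, and Proposition 3 gives $y\in Y$. ∎

### Sufficiency in (a) and (b)

Take $\mathfrak B=\mathfrak A$ for (a) and $\mathfrak B=\Lambda$ for (b). Choose one $S$ in each class $\{S(d):d\in\mathbb Z\}$. Let $e_S>0$ be minimal with $S(e_S)\cong S$. Any $e_S$ consecutive positions of the word of $S$ contain $r=e_S\dim S/e$ brackets of each kind.

Choose $t_0$ with $h_S(t_0)=0$. List the positions of the opening and of the closing brackets as nondecreasing sequences $(\alpha_\nu)_{\nu\in\mathbb Z}$ and $(\beta_\nu)_{\nu\in\mathbb Z}$. Number both so that the terms greater than $t_0$ are those with $\nu\ge1$. Then
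$$h_S(t)=\max\{\nu:\alpha_\nu\le t\}-\max\{\nu:\beta_\nu\le t\}.$$
Since $h_S\geq0$, we have $\alpha_\nu\le\beta_\nu$. Also $h_S(t)>0$ for $\alpha_\nu\le t<\beta_\nu$. By the hypothesis and Lemma 2(3), each interval $[\alpha_\nu,\beta_\nu]$ is therefore clear for $S$.

The summands of $\epsilon_0$ whose types lie in the class of $S$ can be numbered $f_1,\dots,f_r$, with $f_\nu$ of type $S(\alpha_\nu)$. Likewise those of $\eta_0$ can be numbered $g_1,\dots,g_r$, with $g_\nu$ of type $S(\beta_\nu)$. Lemma 4 gives elements $x_\nu$ and $y_\nu$.

Let $x$ be the sum of all the $x_\nu$ over all classes, and $y$ the sum of all the $y_\nu$. By orthogonality, $xy=\epsilon_0$ and $yx=\eta_0$. By (F), $M$ is free over $\mathfrak B$ with generator $x$.

### Necessity in (a) and (b)

Suppose that $xy=\epsilon_0$ with $x\in M$ and $y\in Y$. By Proposition 3 we can write
$$x=\sum_{d=0}^{e-1}c_d\varpi^d,\qquad y=\sum_{d=0}^{e-1}\varpi^{-d}c'_d,\qquad c_d\in\epsilon_0R\eta_d,\quad c'_d\in\eta_dR\epsilon_0 .$$
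Put $c_d=c'_d=0$ for all other $d$. Then
$$xy=\sum_{|m|<e}z_m\varpi^m,\qquad z_m=\sum_{d-d'=m}c_d\,\sigma^m(c'_{d'}).$$
Comparing homogeneous components gives $z_0=\epsilon_0$, and $z_m+\pi z_{m+e}=0$ for $-e<m<0$. Hence
$$z_0=\epsilon_0,\qquad \bar z_m=0\quad(m<0).\tag{3}$$

Fix $S$ and form the external direct sums
$$U=\bigoplus_{\alpha\in\mathbb Z}\epsilon_\alpha S,\qquad W=\bigoplus_{\beta\in\mathbb Z}\eta_\beta S .$$
Let $U_t$ and $W_t$ be the sums of the terms of index at most $t$. Define linear maps by their components:

- $\mathbf x:W\to U$ has component $\sigma^\alpha(c_{\beta-\alpha})$ from index $\beta$ to index $\alpha$;
- $\mathbf y:U\to W$ has component $\sigma^\alpha(c'_{\beta-\alpha})$ from index $\alpha$ to index $\beta$.

Then $\mathbf xW_t\subseteq U_t$ for all $t$. The component of $\mathbf{xy}$ from $\alpha'$ to $\alpha$ is $\sigma^\alpha(z_{\alpha'-\alpha})$. By (3), $\mathbf{xy}$ preserves each $U_t$ and acts as the identity on $U_t/U_{t-1}$.

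Call $t$ a *wall* if there is no interval $[\alpha,\beta]$ clear for $S$ with $a_\alpha(S)>0$ and $\alpha\le t<\beta$.

**Claim.** *If $t$ is a wall, then $h_S(t)=0$.*

By (∗) we have $\mathbf yU_t\subseteq W_t$. For $t'<t$, the map $\mathbf{xy}$ is an automorphism of $U_t/U_{t'}$. Hence $\mathbf x:W_t/W_{t'}\to U_t/U_{t'}$ is surjective, and
$$h_S(t)-h_S(t')=\dim U_t/U_{t'}-\dim W_t/W_{t'}\le0 .$$
Since $h_S$ is periodic, $h_S(t)$ is its minimum. This proves the claim.

If $\mathfrak B=\Lambda$ and $a_i(P_S)>0$, then $i-1$ is a wall by Lemma 2(3). This proves (b).

Now let $\mathfrak B=\mathfrak A$, and let $(j,i)$ be a valley. Choose $i'>j$ minimal such that $(j,i')$ is a valley. If $a_\alpha(S)>0$, then $\epsilon_\alpha P_S$ generates $P_S$. If in addition $\alpha>j$, then $(j,\alpha)$ is a valley, and so $\alpha\ge i'$.

It follows that every interval $[\alpha,\beta]$ with $a_\alpha(S)>0$ and $\alpha\le i'-1<\beta$ satisfies $\alpha\le j<i'\le\beta$, and is not clear. Thus $t=i'-1$ is a wall with $j\le t<i$. This proves (a).

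### Proof of (c)

Take $\mathfrak B=\mathfrak A$. If the condition holds, Lemma 4 expresses each primitive summand of $\eta_0$ as a product $yx$. So $M$ is projective by (P).

Conversely, assume (P) and take components of degree zero. Then $\eta_0$ is a sum of products
$$(\varpi^{-d}c')(c\varpi^d)=\sigma^{-d}(c'c),$$
with $0\le d<e$, $c,c'\in R$ and $\varpi^{-d}c'\in Y$. Apply $\sigma^\beta$. If $\eta_\beta S\ne0$, then $\sigma^{\beta-d}(c')S\neq0$ for one of these products. By (∗), $\alpha=\beta-d$ has the required properties. ∎

## 4. First consequences

**Lemma 5.**

1. Suppose every composition factor of $P_S$ is isomorphic to $S$. Then condition B(c) holds for $S$. Condition B(a) holds for $S$ if and only if the word of $S$ is balanced.
2. If $\tau$ or $\theta$ is central in $\Gamma$, then condition B(a) holds for all $S$.

*Proof.* (1) The valleys are exactly the pairs $j<i$ with $b_j(S)>0$ and $a_i(S)>0$. For B(c), take the largest possible $\alpha$.

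The minimal valleys correspond to the occurrences of `)(` in the word. On such a valley $h_S$ is constant for $j\le t<i$, and these constants are the local minima of the running count of open brackets. So B(a) says that all the local minima are equal. This means that the word is balanced.

(2) A central element of order prime to $p$ acts on $P_S$ as a scalar $\zeta^m$. If this element is $\theta$, then $h_S(m)=0$ and every valley has $j\equiv m \pmod e$. If it is $\tau$, then $h_S(m-1)=0$ and every valley has $i\equiv m\pmod e$. ∎

Part (2) recovers Noether's theorem ($\tau$ central) and Truman's theorem on the canonical nonclassical structure ($\theta$ central).

**Proof of Corollary C.** Here $p\nmid|\Gamma|$. So $P_S=S$, and the irreducible Brauer characters are the ordinary irreducible characters. Apply Lemma 5(1). ∎

We shall use the following fact. *For a tame extension of $p$-adic fields, $I$ acts freely on $X$.* Indeed, a point stabilizer in $I$ is a subgroup of a cyclic normal subgroup, so it is normal in $G$. It is trivial because $G$ is transitive and faithful on $X$. In particular $e=e(L/K)$.

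**Fractional ideals.** For such an extension, let $\mathfrak P_L$ be the maximal ideal of $\mathcal O_L$. Lemma 1 identifies $\mathcal O\otimes\mathfrak P_L^m$ with $\epsilon_0\Omega\varpi^m\eta_0\cong\epsilon_0\Omega\eta_m$. The proof of Theorem B applies word for word with $\eta_{j+m}$ in place of $\eta_j$. Thus Theorem B holds for $\mathfrak P_L^m$ and its associated order, with $\theta$ replaced by $\zeta^{-m}\theta$.

**Freeness over $\Lambda$ forces tameness.** Let $L/K$ be any $p$-adic extension, and let $x$ freely generate $\mathcal O_L$ over $\Lambda$. Write $1=zx$ with $z\in\Lambda$. Then $hz=\varepsilon(h)z$ for all $h\in H$, where $\varepsilon$ is the counit. So $z=c\sum_{\nu\in N}\nu$ with $c\in\mathcal O_K$. Hence $c\,\mathrm{Tr}_{L/K}(x)=1$, and $L/K$ is tame.

## 5. Commutative structures: proof of Theorem D

Let $N$ be abelian. By Hall's theorem, $\theta$ is conjugate under $N_p$ to an element of the $p$-complement $\Gamma'=N_{p'}\rtimes I$. Changing $x_0$, we may assume that $\theta\in N_{p'}\tau$.

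By Clifford theory, every simple module is, up to a shift $S\mapsto S(d)$, of the form
$$S=\mathrm{Ind}_{N\langle\tau^m\rangle}^\Gamma\tilde\chi .$$
Here $\chi:N\to k^\times$ is a character, $m$ is the length of its $I$-orbit, and $\tilde\chi$ extends $\chi$ with $\tilde\chi(\tau^m)=1$. Put $e'=e/m$, and define $0\le\delta<e'$ by
$$\zeta^{m\delta}=\tilde\chi(\theta^m)=\chi(\theta^m\tau^{-m}).$$
The opening brackets are at $e'\mathbb Z$ and the closing brackets at $\delta+e'\mathbb Z$, each with multiplicity one. So $h_S$ has period $e'$, equals $1$ on $[0,\delta)$, and equals $0$ on $[\delta,e')$.

The projective cover is $P_S=k[N_p]\otimes S$. On $k[N_p]$, the group $N_p$ acts by multiplication and $\Gamma'$ by conjugation. In particular $\tau$ and $\theta$ act on $k[N_p]$ in the same way.

Finally, $\tau^l$ fixes $\nu x_0$, for $\nu\in N$, exactly when $\theta^l\tau^{-l}=\nu^{-1}\tau^l\nu\tau^{-l}$. As $\theta^l\tau^{-l}\in N_{p'}$, we get:

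**(∗∗)** *$\tau^l$ has a fixed point on $X$ if and only if $\chi(\theta^l\tau^{-l})=1$ for every $\tau^l$-invariant character $\chi:N\to k^\times$.*

**(3)⇒(2).** If $\delta=0$, then $h_S=0$. Otherwise $\tau^m$ has no fixed point, so it centralizes $N_p$. Then $a_i(P_S)>0$ only when $e'\mid i$, and for such $i$ we have $h_S(i-1)=0$. Apply Theorem B(b).

**(2)⇒(1).** Freeness over $\Lambda$ at $\mathfrak p$ forces $\Lambda=\mathfrak A_H$ at $\mathfrak p$.

**(1)⇒(3).** Suppose that $\tau^l$ has no fixed point and acts nontrivially on $N_p$. By (∗∗), choose a $\tau^l$-invariant $\chi$ with $\chi(\theta^l\tau^{-l})\neq1$. Its orbit length $m$ divides $l$. Hence $\tau^m$ acts on $N_p$ with order $r>1$, and $\tilde\chi(\theta^m)$ has order $o>1$. Replacing $\chi$ by $\chi^c$ for a suitable $c$ prime to $n$, we may assume that
$$\delta/e'=1-1/o .$$

If $u\in k[N_p]$ is a $\tau$-eigenvector with eigenvalue $\zeta^i$, define its *weight* to be $\mathrm{wt}(u)=i/e'\in\mathbb Q/\mathbb Z$. The weight records the eigenvalue of $\tau^m$.

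For any $\tau$-eigenvector $s\in S$, the vector $u\otimes s$ generates the submodule $k[N_p]u\otimes S$. Suppose $v$ is a $\tau$-eigenvector in $k[N_p]$ with $uv\ne0$. Then any pair $j<i$ with
$$i/e'\equiv\mathrm{wt}(u),\qquad j/e'\equiv\mathrm{wt}(uv)-1/o\pmod{\mathbb Z}$$
is a valley. We shall find one with $0\le j<i\le\delta$. By Theorem B(a), this contradicts (1).

*Case 1: $o\ge3$ or $r$ is even.* Choose an orbit of $\tau^m$ on $N_p$ of length $r'>1$, with $r'$ even if $r$ is even. There is then an eigenvector $u$ of weight
$$w=\lfloor r'/2\rfloor/r'\in[1/o,\,1-1/o].$$
Take $v=1$, $i=e'w$ and $j=e'(w-1/o)$.

*Case 2: $o=2$ and $r$ is odd.* Now $p$ is odd because $o\mid e$, and all weights have odd denominator. It suffices to find $u$ with $u^2\ne0$ and weight $w\in(\frac14,\frac12)$. We can then take $v=u$, $i=e'w$ and $j=e'(2w-\frac12)$.

Eigenvectors lift from quotients, so we may look for $u$ in $k[T]$, where $T=N_p/N_p^p$. Let $\mathfrak m$ be the augmentation ideal. Lifting an eigenbasis of $\mathfrak m/\mathfrak m^2=k\otimes T$ to eigenvectors $x_\nu\in\mathfrak m$ gives
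$$k[T]=k[x_1,\dots,x_d]/(x_1^p,\dots,x_d^p).$$
The weights of the $x_\nu$ are not all zero, by Burnside's theorem on coprime automorphisms. Their set is stable under multiplication by $p$, since $\tau$ acts $\mathbb F_p$-linearly on $T$.

The monomial $\prod x_\nu^{p-1}$ spans the socle $k\sum_{t\in T}t$, so it has weight $0$. As denominators are odd, $\prod x_\nu^{(p-1)/2}$ also has weight $0$. Every monomial dividing the latter has nonzero square. Passing to complementary divisors shows that the set of their weights is stable under negation.

Write $\|\cdot\|$ for the distance to $\mathbb Z$, and choose $\nu$ maximizing $\lambda=\|\mathrm{wt}(x_\nu)\|>0$. Maximality gives $\|p\lambda\|\le\lambda$, which forces $p\lambda\ge1-\lambda$. Thus
$$\frac{p-1}2\lambda\ge\frac{p-1}{2(p+1)}\ge\frac14 .$$
The least integer $c\geq 1$ with $c\lambda\ge\frac14$ therefore satisfies $c\le(p-1)/2$ and $c\lambda\in(\frac14,\frac12)$. The endpoints are excluded because denominators are odd. Either $x_\nu^c$ or its complementary divisor is the required $u$.

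**The last assertions.** If $L/K$ is Galois or $p$-adic, then $I$ acts freely on $X$, so (3) says that $I$ centralizes $N_p$. The field $L_0$ corresponds to the $G$-set $X/N_{p'}$. Since $\tau$ fixes the image of $x_0$, this set is isomorphic to $N_p$ as an $I$-set. So (3) says that $\mathfrak p$ is unramified in $L_0$. A tame $p$-adic extension of $p$-power degree is always unramified. ∎

## 6. Proofs of Theorems A and E

We use the construction of Hopf–Galois structures from fixed-point-free pairs, due to Byott and Childs [BC]. Let $N=AB$ with subgroups $A,B$ satisfying $A\cap B=1$, and let $L/K$ be Galois with group $A\times B$. This group acts regularly on the set $N$ by $(a,b)z=azb^{-1}$, so we may identify $X$ with $N$. The left translations then give a Hopf–Galois structure of type $N$.

Take $x_0=1$ and write $\tau=(u,v)$. Then $\theta=vu^{-1}\tau$. There is a homomorphism
$$\rho:\Gamma\to N,\qquad \rho|_N=\mathrm{id},\quad\rho(\tau)=u,\quad\rho(\theta)=v.\tag{4}$$
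Its kernel has order $e$, prime to $p$. So inflation along $\rho$ preserves simple modules and their projective covers.

### Proof of Theorem A(1)

The extension $\mathbb Q_7(\mu_{28})/\mathbb Q_7$ has group $C_3\times V_4$ and $e=6$. Use the factorization $A_4=C_3V_4$. Then $u$ has order 3 and $v$ has order 2. On the three-dimensional irreducible representation $S$ of $A_4$, the eigenvalues of $u$ are $1,\zeta^2,\zeta^4$ and those of $v$ are $1,\zeta^3,\zeta^3$.

| $t$ | 0 | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|---|
| $a_t(S)$ | 1 | 0 | 1 | 0 | 1 | 0 |
| $b_t(S)$ | 1 | 0 | 0 | 2 | 0 | 0 |
| $h_S(t)$ | 1 | 1 | 2 | 0 | 1 | 1 |

The valley $(0,2)$ violates B(a), so $\mathcal O_L$ is not free. The same computation applies to the tame extension $\mathbb Q(\mu_{21})/\mathbb Q$ at the prime 7.

This example can also be checked without Theorem B. Let $L_3$ be the cubic subfield of $\mathbb Q_7(\mu_{28})$, with maximal ideal $\mathfrak P$. The factor of $H$ belonging to $S$ is $\mathrm{End}_{\mathbb Q_7}(L_3)$. The corresponding summand of $\mathcal O_L$ is
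$$\mathcal O_{L_3}\sqrt{-1}\ \oplus\ \mathfrak P^{-1}\sqrt7\ \oplus\ \mathfrak P^{-1}\sqrt{-7}.$$
Its associated order is the common stabilizer of the lattices $\mathcal O_{L_3}$ and $\mathfrak P^{-1}$. As a left module, that order is $\mathcal O_{L_3}\oplus\mathcal O_{L_3}\oplus\mathfrak P^{-1}$. The multiplicities differ.

For minimality, let $L/K$ be a tame $p$-adic extension with $n\le11$. By Theorem D we may assume that $N$ is nonabelian, so $n\in\{6,8,10\}$.

Every simple $kN$-module then has dimension at most 2. Since $\Gamma/N$ is cyclic, each simple $k\Gamma$-module $S$ is induced from an extension of a simple $kN$-module to some $N\langle\tau^m\rangle$ with $m\mid e$. So the word of $S$ repeats after $e/m$ positions, and this period has at most two brackets of each kind. Every such word is balanced.

Suppose $p\nmid n$ or $p=2$. Then $\Gamma$ is a $p'$-group, a $2$-group (since $e=1$ when $n=8$ and $p=2$), or a group of twice odd order. In each case it has a normal $p$-complement, so each block has only one simple module. Lemma 5(1) gives freeness.

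There remains the dihedral group $N$ of order $2p$ with $p$ odd, where $e\le2$. If $e=1$, Lemma 5(2) applies. Let $e=2$. The involutions in $\mathrm{Aut}(N)$ are inner, so $\tau$ and $\theta$ act on $N$ as conjugation by elements $u,v\in N$ with $u^2=v^2=1$.

Identify $X$ with $N$ by $z\mapsto zx_0$. Since $N$ has trivial centre, $\tau$ acts by $z\mapsto\tau z\theta^{-1}=uzv^{-1}$. It has no fixed point, so $u$ and $v$ are not conjugate. Hence one of them is trivial, and Lemma 5(2) applies again. ∎

### Proof of Theorem A(2)

The polynomial is irreducible with discriminant $-87=-3\cdot29$. Its splitting field has group $S_3$ and is tame, with $e=2$ at 3 and 29. Every $S_3$-extension has a structure of type $C_6$ (see [T4, §4]). For $p=3$, the field $L_0$ of Theorem D is a cubic subfield, and 3 ramifies in it. So $\mathcal O_L$ is not free at 3.

If $n\le5$, then $N$ is abelian of prime power order. Either $N_p=1$, or $N_{p'}=1$ and we may take $\theta=\tau$. In both cases condition D(3) holds. ∎

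### Proof of Theorem A(3)

Let $L$ be the compositum over $\mathbb Q_5$ of $\mathbb Q_5(\sqrt5)$, the unramified quintic extension, and the splitting field of $x^3-5$. Then $G=C_2\times(C_5\times S_3)$ and $e=6$. Take
$$N=(C_5\rtimes C_2)\times S_3,\qquad A=C_2,\qquad B=C_5\times S_3,$$
where the first factor is dihedral. In (4), $u$ is a reflection in the first factor and $v$ is a 3-cycle in the second.

Let $S$ be the two-dimensional simple module of $S_3$, with the first factor acting trivially. In one period, its only brackets are given by $a_0(S)=2$ and $b_2(S)=b_4(S)=1$.

On $P_S=k[C_5]\otimes S$, the element $u$ has the eigenvalue $-1=\zeta^3$. Every nonzero submodule of $P_S$ restricts to $S_3$ as a sum of copies of $S$. So $(2,3)$ is a valley, and B(c) fails for $\beta=4$. ∎

### Proof of Theorem E

**Lemma 6.** Suppose that $\langle\tau\rangle$ is transitive on $X$. Suppose also that $N$ has a quotient $\bar N=C_q\rtimes C_d$ by a normal subgroup of $\Gamma$, where $q$ is prime, $d>1$ is odd, and $C_d$ acts faithfully. Then $\mathcal O_L$ is not free over $\mathfrak A_H$ at $\mathfrak p$.

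*Proof.* Transitivity gives $p\nmid n$, so Corollary C applies. Conjugation defines a homomorphism
$$\rho:\Gamma\to\mathrm{Aut}(\bar N)=\mathbb F_q\rtimes\mathbb F_q^\times$$
with $\rho(N)=\bar N$. Put $u=\rho(\tau)$ and $v=\rho(\theta)$, so that $uv^{-1}\in\bar N$.

The permutation $z\mapsto uzv^{-1}$ of $\bar N$ is induced by the action of $\tau$ on $X$, so it is a $qd$-cycle. Every element of $\mathbb F_q\rtimes\mathbb F_q^\times$ has order $q$ or order dividing $q-1$. Hence one of $u,v$ has order $q$. Both then lie in $\bar N$, and the other has order $d$. In particular $\rho(\Gamma)=\bar N$.

Let $S$ be a $d$-dimensional irreducible representation of $\bar N$. Place position $i$ of its word at $i/e\in\mathbb R/\mathbb Z$. The brackets of one kind lie at the $d$ points of $\frac1d\mathbb Z/\mathbb Z$. Those of the other kind lie at the points $c/q$, where $c$ runs over a coset of the subgroup of order $d$ in $\mathbb F_q^\times$. The two sets are disjoint, and the points $c/q$ have sum $0$ in $\mathbb R/\mathbb Z$.

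Suppose that $S$ and its dual both have balanced words. The word of the dual is the same sequence of symbols in reverse order. So each run of opening brackets is as long as both neighbouring runs. Hence all runs have one length $\kappa$, and $\kappa\mid d$.

For some integer $c_0$, the points $c/q$ therefore have real representatives lying, $\kappa$ in each, in the open intervals
$$\Big(\frac{c_0+\kappa t}{d},\ \frac{c_0+\kappa t+1}{d}\Big),\qquad 0\le t<d/\kappa .$$
Their sum lies strictly between $c_0+\frac{d-\kappa}2$ and $c_0+\frac{d-\kappa}2+1$. These are consecutive integers, because $d$ and $\kappa$ are odd. But the sum is an integer, a contradiction. ∎

**Proof of E(1).** If $H$ is commutative, apply Theorem D. Suppose that $N$ is nonabelian. The group $\langle\tau\rangle$ is regular on $X$, so $\Gamma=\langle\tau\rangle\langle\theta\rangle$.

In a finite product $AB$, some Sylow $\ell$-subgroup is the product of Sylow $\ell$-subgroups of $A$ and of $B$ [Hu, VI.4]. So $\Gamma_\ell=\langle\tau\rangle_\ell\langle\theta\rangle_\ell$ is a Sylow $\ell$-subgroup of $\Gamma$. Both $N_\ell=N\cap\Gamma_\ell$ and $\langle\tau\rangle_\ell$ act regularly on the orbit $\Gamma_\ell x_0$, and the second normalizes the first.

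By Kohl's theorem [K], a group of odd prime power order is cyclic if its holomorph contains a cyclic regular subgroup. So all Sylow subgroups of $N$ are cyclic. By the Hölder–Burnside–Zassenhaus theorem [Hu, IV.2], we have $N=C_m\rtimes C_r$, where $C_m=[N,N]\ne1$ and $\gcd(m,r)=1$.

Choose a prime $q\mid m$. Factor out the subgroup of index $q$ in $C_m$, and then the centre of the result. This gives a characteristic quotient $C_q\rtimes C_d$ as in Lemma 6. ∎

**Proof of E(2).** Suppose that $\ell-1$ is divisible by odd primes $d$ and $q$ with $d\mid q-1$, as happens for $\ell=43$. Write $\mathrm{Gal}(\mathbb Q(\mu_\ell)/\mathbb Q)=A\times B$, with $A$ the Sylow $q$-subgroup. Let $B$ act on $A$ through an automorphism of order $d$, and take $N=A\rtimes B$ in the construction above. The prime $\ell$ is totally and tamely ramified, and $\Gamma$ acts on $N$ by inner automorphisms. So Lemma 6 applies.

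Fix an odd prime $d$. The sum of $1/q$ over primes $q\equiv1\pmod d$ diverges. By Dirichlet's theorem, the primes $\ell$ for which $\ell-1$ has no prime factor $q\equiv 1\pmod d$ therefore have density zero. Hence, for every $D$, the exceptional primes have upper density at most
$$\prod_{3\le d\le D,\ d\text{ prime}}\Big(1-\frac1{d-1}\Big).$$
This tends to $0$ as $D\to\infty$. ∎
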